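\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\zZ}{\mathcal Z}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mo}{\mathfrak o}
\newcommand{\sT}{\mathsf T}
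\newcommand{\bs}{\mathbf s}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{Meromorphic continuation of height zeta functions of
bi-equivariant compactifications of unipotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the height zeta function of a bi-equivariant compactification
of a unipotent group is meromorphic up to the abscissa of convergence for
integral points, provided that the $L$-functions of the Albanese varieties
of the boundary strata continue to their central line. In general the
half-plane cannot be enlarged, and the proviso can be removed only by
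continuing such $L$-functions.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $G$ be a unipotent algebraic group of dimension $n\ge 1$ over a number
field $F$, for example the Heisenberg group over $\Q$. Let $X$ be a smooth
projective variety which contains $G$ as a dense open subset, and to which
both left and right translations extend. We call $X$ \emph{good} if, in
addition, $D=X\setminus G$ has strict normal crossings over $\bar F$.
Equivariant resolution reduces the study of heights on any projective
bi-equivariant compactification to this case. The $F$-irreducible components
$D_\al$ ($\al\in\cA$) of $D$ form a basis of $\Pic(X)$ and span the effective
cone. An invariant volume form has poles of order $\kappa_\al\ge2$ along
them, so that $-K_X=\sum\kappa_\al D_\al$ (see \cite[Proposition 1.5]{ST04}
and \cite[\S\S1--2]{CLT02}).

Let $L=\sum l_\al D_\al$ be a big line bundle; thus all $l_\al>0$. A smooth
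adelic metrization $\cL$ of $L$ gives a height $H_\cL$ and a zeta function
$$
\zZ(s,\cL)=\sum_{\gamma\in G(F)}H_\cL(\gamma)^{-s}.
$$
We attach three numbers to $L$:
\begin{itemize}
\item $a(L)=\max_\al \kappa_\al/l_\al$;
\item $b(L)$, the number of $\al$ at which this maximum is attained;
\item $a^\circ(L)=\max_\al(\kappa_\al-1)/l_\al$.
\end{itemize}
The last one is the abscissa of convergence of the subseries over
$S$-integral points, for large $S$ (Remark~\ref{rem:int}).

For the Heisenberg group over $\Q$, Shalika and Tschinkel \cite{ST04} proved
that $\zZ(s,\cL)$ continues to $\Re(s)>a(L)-\eps$ for some $\eps>0$, with a
pole of order $b(L)$ at $a(L)$. Their argument reaches
$\Re(s)>\max_\al(\kappa_\al-\frac12)/l_\al$. Our aim is to find how far such
a theorem can go.

The answer involves the \emph{strata} of $D$, that is, the irreducible
components $Y$ of intersections of one or more geometric components $D_i$ of
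$D$. We write $l_i=l_\al$, $\kappa_i=\kappa_\al$, and so on, when
$D_i\subset D_\al$. Let $E/F$ be the smallest Galois extension over which all
strata are defined. If $Y$ is defined over $F'$, let $L(s,Y/F')$ be the
$L$-function of $H^1(Y)$, or equivalently of the Albanese variety of $Y$. It
converges absolutely for $\Re(s)>3/2$. We call $Y$ \emph{admissible} if
$L(s,Y/F')$ continues meromorphically to $\Re(s)>1$ for every such $F'$
between $F$ and $E$. A stratum with $H^1(Y)=0$ is trivially admissible.

\begin{Theo}\label{thm:main}
Let $X$ be a good compactification of $G$, and $\cL$ a big line bundle with a
smooth adelic metrization.
\begin{enumerate}
\item There is a finite set $\cN$ of normal subgroups of $G$, depending only
on $X$, with the following property. For $a^\circ(L)<\sigma<a(L)$ and every
sufficiently large finite set $S$ of places,
$$
\zZ(s,\cL)=\sum_{N\in\cN}h_N(s)\int_{N(\A^S)}H_\cL(g)^{-s}\,dg
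\qquad(\Re(s)>a(L)),
$$
where the $h_N$ are holomorphic for $\Re(s)>\sigma$, of polynomial growth in
vertical strips.
\item If all strata are admissible, then $\zZ(s,\cL)$ continues
meromorphically to
$$
\Re(s)>a^\circ(L).
$$
For arbitrary $X$, it continues to the part of this half-plane where
$\sum_{D_i\supset Y}(l_i\Re(s)-\kappa_i+1)>\frac12$ for all non-admissible
$Y$.
\item For some $\eps>0$, the only pole with $\Re(s)>a(L)-\eps$ is $s=a(L)$.
Its order is $b(L)$.
\end{enumerate}
\end{Theo}

Both the half-plane and the hypothesis in (2) are optimal, in the following
sense.

\begin{Theo}\label{thm:sharp}
Let $G$ be any unipotent group of dimension $n\ge2$ over $F$.
\begin{enumerate}
\item There is a good compactification $X$, with $H^1(Y)=0$ for all strata,
such that $\Re(s)=a^\circ(-K_X)$ is a natural boundary of the anticanonical
height zeta function, for every smooth adelic metrization.
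\item Let $Y$ be a smooth projective geometrically connected $F$-variety of
dimension at most $n-2$. There are a good compactification $X$ and a big $L$
such that $\zZ(s,\cL)$ continues meromorphically to $\Re(s)>a^\circ(L)$ if
and only if $L(s,Y/F)$ continues meromorphically to $\Re(s)>1$.
\end{enumerate}
\end{Theo}

Thus the continuation to $\Re(s)>a^\circ(L)$ holds for all $G$, $X$, $\cL$
over $F$ if and only if the $L$-function of every abelian variety over $F$
continues to $\Re(s)>1$ (use Weil restriction to handle the fields $F'$).
This part of the Hasse--Weil conjecture is open. The Heisenberg group alone
already requires it for all curves.

\begin{rem}
A concrete instance for the Heisenberg group is
$$
\sum_{(x,y,z)\in\Q^3}H(1:x^5:y^5:z^5:x^4y^4)^{-s},
$$
where $H$ is the height on $\PP^4(\Q)$ with the Euclidean norm at infinity.
This series has a double pole at $3/5$, is meromorphic for $\Re(s)>9/20$, and
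has the natural boundary $\Re(s)=9/20$.
\end{rem}

\begin{rem}
For special $X$, such as $\PP^n$, the zeta function continues further. We do
not determine its domain of meromorphy for each individual $(X,\cL)$. The
proof uses both actions of $G$ and does not cover one-sided
compactifications.
\end{rem}

We now outline the proof. Put $w_\al=s_\al-\kappa_\al+1$, where the $s_\al$
are coordinates on $\Pic(X)_\C$. As in \cite{ST04}, we expand a zeta function
in these variables (Section~\ref{sect:height}) along the automorphic spectrum
of $G$. Each coefficient is an Euler product. The usual treatment of its
factor at $v$ retains the points that meet $D$ transversally, and discards
terms of size $q_v^{-2w}$ and $q_v^{-1/2-w}$. This is why it stops at
$\Re(w)=1/2$.

We retain contacts of all orders with all strata. Each type of contact
contributes either its full volume or a proportion $O(1/q_v)$ of it
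(Section~\ref{sect:euler}). Which of the two happens is decided by a normal
subgroup of $G$, and only finitely many subgroups occur
(Section~\ref{sect:geom}). To sum over the spectrum, we express each Hecke
eigenvalue as an oscillatory integral of polynomials whose heights are
bounded by a power of the Laplace eigenvalue (Section~\ref{sect:reps}).
Theorem~\ref{thm:sharp} is proved in Sections~\ref{sect:obst} and
\ref{sect:ex}.

The spectral method, and the idea of grouping frequencies by their polar
divisors, come from Chambert-Loir and Tschinkel \cite{CLT02} and from
\cite{ST04}. Manin's conjecture was proved for bi-equivariant
compactifications of all unipotent groups in \cite{ST16}, with a continuation
to a small strip. Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} have
recently obtained the leading term for one-sided compactifications as well.
The half-plane $\Re(s)>a^\circ(L)$ had been reached in special cases. These
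include the blow-up of $\PP^n$ along a smooth hypersurface of a hyperplane
\cite[Theorem 4.4]{CLT00}, and the quartic del Pezzo surface of type
$\mathbf D_5$, for which de la Bret\`eche and Browning \cite{BB} obtain
$\Re(s)>5/6$ (with the maximum norm). To our knowledge,
Theorem~\ref{thm:main} is new even for vector groups. Factoring an Euler
product into zeta functions, and deducing a natural boundary, goes back to
Estermann \cite{Es} and Dahlquist \cite{Da}. See \cite{BEL} and \cite{BSD}
for applications to toric varieties.

\section{Geometry}\label{sect:geom}

\begin{nota}
For a stratum $Y$, put $A(Y)=\{i\mid D_i\supset Y\}$, and let $Y^0$ be the
complement in $Y$ of the other $D_i$. Let $T_Y\to Y^0$ be the product of the
normal bundles of the $D_i$, $i\in A(Y)$, each with its zero section removed.
It is irreducible of dimension $n$.

A \emph{contact} is a pair $e=(Y,m)$ with $m\in\Z_{>0}^{A(Y)}$. The set
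$\Sigma$ of contacts carries an action of $\mathrm{Gal}(E/F)$. We put
$$
|e|=\sum_i m_i,\qquad w(e)=\sum_i m_iw_i .
$$
\end{nota}

Cover each $Y^0$ by finitely many affine charts $U\subset X_E$ which meet it.
We choose them with \'etale coordinates $((x_i)_{i\in A(Y)},x')$ such that
$D\cap U=\{\prod x_i=0\}$ and $Y\cap U=\{x_i=0\text{ for all }i\}$. Taylor
expansion in the $x_i$ writes $f\in\bar F[G]$ as $\sum_a f_ax^a$, where
$a\in\Z^{A(Y)}$ is bounded below and $f_a\in\bar F[Y\cap U]$. Set
$$
\ord_e(f)=\min\{m\cdot a\mid f_a\ne0\},\qquad
\ini_e(f)=\sum_{m\cdot a=\ord_e(f)}f_ax^a .
$$
Then $\ord_e$ is the monomial valuation with weights $m$ along $Y$, and
$\ini_e(f)$ is a function on $T_Y$. Neither depends on the chart. Since all
$m_i>0$, both involve only those elements of $\{a\mid f_a\neq0\}$ which are
minimal for the product order. We call these the \emph{minimal exponents} of
$f$.

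\begin{lemm}\label{lemm:newton}
Let $V\subset\bar F[G]$ be a finite-dimensional subspace. For each chart
there is a finite set $B$ containing the minimal exponents of all $f\in V$.
\end{lemm}

\begin{proof}
By Dickson's lemma, the set of $a$ for which the linear map $f\mapsto f_a$ is
nonzero on $V$ has finitely many minimal elements $b$. If $f_b\ne0$ for all
of them, they are the minimal exponents of $f$. Otherwise $f$ lies in one of
finitely many proper subspaces, and we conclude by induction on $\dim V$.
\end{proof}

We identify $G$ with its Lie algebra $\mg$ by the exponential map, so that
$\mg^*\subset F[G]$.

\begin{prop}\label{prop:Ne}
For each $e\in\Sigma$ there is a normal subgroup $N_e\subset G_{\bar F}$ with
$$
\{f\in\bar F[G]\mid \ord_e(f)\ge0\}=\bar F[G/N_e].
$$
Only finitely many subgroups $N_e$ occur.
\end{prop}

\begin{proof}
The connected group $G\times G$ preserves every $D_i$ and every stratum,
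hence also $\ord_e$. The left side is therefore an algebra which is an
increasing union of finite-dimensional $G\times G$-stable subspaces $W$.
The evaluation map $G\to W^*$ is an orbit map, with a normal stabilizer
$N_W$. Orbits of unipotent groups in affine varieties are closed, so $W$
generates the algebra $\bar F[G/N_W]$. The groups $N_W$ stabilize as $W$
grows, which gives $N_e$.

Now apply Lemma~\ref{lemm:newton} to $\mg^*_{\bar F}$. The annihilator of
$\mathrm{Lie}(N_e)$ is the common kernel of the maps $f\mapsto f_b$ with
$b\in B$ and $m\cdot b<0$. There are finitely many such subspaces.
\end{proof}

\begin{nota}\label{nota:N}
Let $\cN$ be the finite set of $F$-subgroups of $G$ generated by some of the
$N_e$, including the trivial group. For $N\in\cN$ put
$$
\Sigma_N=\{e\in\Sigma\mid N_e\subset N\}.
$$
For a finite family $\cP$ in $F[G]$, let $N(\cP)\in\cN$ be generated by those
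$N_e$ for which $\ord_e\ge0$ on $\cP$. The members of $\cP$ are invariant
under $N(\cP)$, so
\begin{equation}\label{eq:type}
\ord_e\ge0\text{ on }\cP\iff e\in\Sigma_{N(\cP)}.
\end{equation}
A function without poles on $X$ is constant, so the $N_e$ together generate
$G$. Hence $N(\cP)=G$ exactly when $\cP$ consists of constants.
\end{nota}

\section{Height zeta function}\label{sect:height}

\begin{nota}
For a finite place $v$, let $\mo_v$, $\varpi_v$, $k_v$ and $q_v$ be the ring
of integers, a uniformizer, the residue field and its cardinality. We fix
$\bar F\subset\bar F_v$ and a geometric Frobenius $\sigma_v$. We write
$\A=\A_S\times\A^S$ for the adeles, $\psi=\prod\psi_v$ for Tate's character
of $\A/F$, and $G_\infty=G(F\otimes\R)$. As in \cite{ST04},
$\sT_\delta\subset\Pic(X)_\C$ is the tube $\Re(s_\al)>\kappa_\al+\delta$.
Thus
$$
\sT_{-1+\delta}=\{\bs\mid \Re(w_\al)>\delta\text{ for all }\al\}.
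$$
\end{nota}

A \emph{smooth adelic metrization} is $C^\infty$ at the infinite places,
locally constant at the finite places, and induced by one integral model at
almost all places. Choose such metrizations of the $\mathcal O(D_\al)$. Let
$\mathsf s_\al$ be the canonical sections, and put
$$
H_v(\bs,g)=\prod_\al\|\mathsf s_\al(g)\|_v^{-s_\al},\qquad H=\prod_vH_v .
$$
After multiplying one of the metrics by a suitable positive function, we may
assume that $H(L,\cdot)=H_\cL$.

We fix a finite set $S_0$ of places, containing the infinite ones, which will
be enlarged finitely many times. Outside $S_0$, the extension $E/F$ and the
character $\psi$ are unramified. There the variety $X$, the actions, the
strata and the charts have good reduction, and the metrics come from the
model. The Haar measure $dg=\prod dg_v$ gives volume $1$ to
$G(F)\backslash G(\A)$, and to $G(\mo_v)$ for $v\notin S_0$.

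\begin{prop}\label{prop:height}
Let $\Re(\bs)$ range over a compact set.
\begin{enumerate}
\item $H$ is invariant on both sides under a compact open subgroup
$K=\prod K_v$ of $G(\A_{\rm fin})$. One may take $K_v=\exp(\mk_v)$ for
$\mo_v$-lattices $\mk_v$, with $K_v=G(\mo_v)$ for $v\notin S_0$.
\item $|H(\bs,gg')|\asymp|H(\bs,g)|$ for $g'$ in a compact subset of $G(\A)$.
\item If $\partial$ is an invariant differential operator of order $k$ on
$G_\infty$, then $|\partial H^{-1}|\ll(1+\|\bs\|)^k|H^{-1}|$.
\item The integral $I_v(\bs)=\int_{G(F_v)}H_v(\bs,g)^{-1}dg$ converges
absolutely on $\sT_{-1}$, and $s\mapsto I_v(sL)$ is meromorphic on $\C$.
\end{enumerate}
\end{prop}

\begin{proof}
These facts are standard. The ratio $H_v(\bs,g_1xg_2)/H_v(\bs,x)$ extends to
a smooth, respectively locally constant, function on
$G(F_v)^2\times X(F_v)$. It equals $1$ for integral $g_1,g_2$ if
$v\notin S_0$. Compactness of $X(F_v)$ gives (1)--(3); compare
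\cite[\S\S2--3]{CLT02} and \cite[Proposition 2.3]{ST04}. For (4), a partition
of unity reduces $I_v$ to Mellin transforms; see \cite[\S4]{CLT10}.
\end{proof}

\begin{defn}
Put $\zZ(\bs,g)=\sum_{\gamma\in G(F)}H(\bs,\gamma g)^{-1}$ and
$\zZ(\bs)=\zZ(\bs,1)$. For $N\in\cN$ and $S\supset S_0$, put
$$
\cE_N^S(\bs)=\prod_{v\notin S}I_{N,v}(\bs),\qquad
I_{N,v}(\bs)=\int_{N(F_v)}H_v(\bs,g)^{-1}dg,
$$
where $N(F_v)\cap K_v$ has volume $1$.
\end{defn}

Formula \eqref{eq:denef} below shows that $H^{-1}$ is integrable over $G(\A)$
for $\bs\in\sT_0$. For such $\bs$, parts (2) and (3) of the proposition show
that $\zZ(\bs,\cdot)$ converges to a smooth function on the compact manifold
$G(F)\backslash G(\A)/K$. They also give, for bounded real $\bs\in\sT_0$,
\begin{equation}\label{eq:compare}
\zZ(\bs)\asymp\int_{G(\A)}H(\bs,g)^{-1}dg .
\end{equation}

\section{Representations}\label{sect:reps}

\subsection{}\label{sect:orbit}

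We recall the orbit method; see \cite{CG} and \cite{ST16}. Let $k$ be a field
containing $F$, and let $\ell\in\mg^*(k)$. A \emph{polarization} is a
subalgebra $\mm$ which is a maximal isotropic subspace for
$\ell([\cdot,\cdot])$. It exists over $k$. Put $M=\exp(\mm)$. We use three
facts.
\begin{itemize}
\item $M$ contains the stabilizer of $\ell$, and
$M(k)\cdot\ell=\ell+\mm^\perp$.
\item There is a polynomial map $\theta:\mathbf A^r\to G$ such that
$(\xi,y)\mapsto\exp(\xi)\theta(y)$ is an isomorphism
$\mm\times\mathbf A^r\to G$. We write $g\mapsto(\xi(g),y(g))$ for its inverse.
\item There is a polynomial map $\tau:\mg^*\to G$ with
$\tau(\ell')\cdot\ell=\ell'$ for all $\ell'$ in the coadjoint orbit of $\ell$.
\end{itemize}
They hold over any such $k$, because orbits are closed and Malcev bases give
a polynomial section of the quotient of a unipotent group by any subgroup.

For $\ell\in\mg^*(F)$, let $\pi_{\ell,v}$ be induced from the character
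$\chi_v=\psi_v\circ\ell\circ\log$ of $M(F_v)$. It is irreducible and depends
only on the orbit of $\ell$. By Moore's theorem \cite{Mo},
$L^2(G(F)\backslash G(\A))$ is the direct sum of the representations
$\pi_\ell=\otimes_v\pi_{\ell,v}$, one for each $G(F)$-orbit in $\mg^*(F)$.

Let $\Delta=1-\sum\xi_j^2$, where $(\xi_j)$ is a basis of
$\mathrm{Lie}(G_\infty)$. This operator is elliptic on
$G(F)\backslash G(\A)/K$ and commutes with the projections onto the
$\pi_\ell$. So the $K$-invariants have an orthonormal basis $\cB$ of
eigenfunctions, each lying in a single $\pi_\ell$, with $1\in\cB$. Write
$\Delta\varphi=\la_\varphi\varphi$. From now on $C$ denotes a constant
independent of $\varphi$, which may change from line to line. Weyl's law and
Sobolev's inequality give
\begin{equation}\label{eq:weyl}
\sum_{\varphi\in\cB}\la_\varphi^{-C}<\infty,\qquad
\|\varphi\|_\infty\ll\la_\varphi^{C}.
\end{equation}

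\subsection{}

For finite $v$, let $\mk_v^\perp$ be the lattice of $\ell'\in\mg^*(F_v)$ such
that $\psi_v\circ\ell'$ is trivial on $\mk_v$. It is stable under $K_v$, and
equals $\mg^*(\mo_v)$ for $v\notin S_0$.

\begin{lemm}\label{lemm:support}
Suppose that a $K_v$-fixed function in the induced model of $\pi_{\ell,v}$ is
nonzero at $g$. Then $g^{-1}m\cdot\ell\in\mk_v^\perp$ for some $m\in M(F_v)$.
\end{lemm}

\begin{proof}
The character $\chi_v$ must be trivial on $M(F_v)\cap gK_vg^{-1}$. So
$\psi_v\circ\ell$ is trivial on $\mm(F_v)\cap\Ad(g)\mk_v$, which is a direct
summand of $\Ad(g)\mk_v$. Let $\ell'$ agree with $\ell$ on $\mm$ and vanish
on a complementary summand. Then $g^{-1}\cdot\ell'\in\mk_v^\perp$, and
$\ell'\in\ell+\mm^\perp=M(F_v)\cdot\ell$.
\end{proof}

\begin{lemm}\label{lemm:small}
Each $\varphi\in\cB$ lies in $\pi_\ell$ for some $\ell\in\mg^*(F)$ whose
coordinates have (multiplicative) Weil height $\ll\la_\varphi^C$.
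\end{lemm}

\begin{proof}
Let $\varphi\in\pi_\ell$ and $\la=\la_\varphi$. We first show that the real
orbit $G_\infty\cdot\ell$ has a point of norm $\ll\la^C$. The archimedean
component $\pi_\infty$ of $\pi_\ell$ contains a smooth unit vector $u$ with
$\Delta u=\la u$. Hence $\|d\pi_\infty(\xi)u\|\ll\la^{1/2}\|\xi\|$.

Choose a surjection $p:\tilde G\to G_\infty$ from a free nilpotent Lie group,
of class $c$, with dilations $\delta_t$. Take $t=\eps\la^{-1/2}\le1$ and
$\pi'=\pi_\infty\circ p\circ\delta_t$. Then
$\|d\pi'(\xi)u\|\ll\eps\|\xi\|$. So $\pi'$ lies in any prescribed Fell
neighborhood of the trivial representation once $\eps$ is small,
independently of $\varphi$. By Brown's theorem \cite{Br}, Kirillov's
bijection between coadjoint orbits and the unitary dual of $\tilde G$ is a
homeomorphism. Therefore, for a fixed small $\eps$, the orbit of $\pi'$ meets
the unit ball. This orbit is the pullback of the orbit of $\pi_\infty$ under
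$p\circ\delta_t$. So the latter has a point of norm $\ll t^{-c}\ll\la^{c/2}$.

Combining this with Lemma~\ref{lemm:support}, we find $g\in G(\A)$ with
$\|g_\infty\cdot\ell\|\ll\la^C$ and $g_v\cdot\ell\in\mk_v^\perp$ for all
finite $v$. By strong approximation, $G(\A)=(\Omega\times K)G(F)$ for a fixed
compact $\Omega\subset G_\infty$. Write $g=g'\gamma$ accordingly. Then
$\gamma\cdot\ell$ has norm $\ll\la^C$, and it lies in the fixed lattice of
$\mg^*(F)$ cut out by the $\mk_v^\perp$. It is the required representative.
\end{proof}

\begin{nota}
Let $V\subset F[G]$ be a finite-dimensional subspace with a fixed basis. A
\emph{phase} in $V$ is a family $\cP=(f,y_1,\dots,y_r)$ in $V$ with
$0\le r\le n$. Its \emph{size} $\|\cP\|$ is the maximum of $2$ and the
heights of the coordinates of its members. For $g\in G(F_v)$ put
$$
\Psi_{\cP,v}(g)=
\begin{cases}
\psi_v(f(g))&\text{if all }y_j(g)\in\mo_v,\\
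0&\text{otherwise,}
\end{cases}
$$
and let
$$
J_{\cP,v}(\bs)=\int_{G(F_v)}H_v(\bs,g)^{-1}\Psi_{\cP,v}(g)\,dg .
$$
For a finite set $S$ of finite places, put $q_S=\prod_{v\in S}q_v$. If $S$ is
the set of places at which a nonzero number is not a unit, then $q_S$ is at
most a fixed power of its height.
\end{nota}

\begin{prop}\label{prop:hecke}
There is a finite-dimensional $V\supset\mg^*$ with the following property.
For each $\varphi\in\cB$ there are a phase $\cP$ in $V$ and a set $S_\varphi$
of finite places, with $\|\cP\|,\,q_{S_\varphi}\ll\la_\varphi^C$, such that
$$
\int_{G(F_v)}H_v(\bs,g_v)^{-1}\varphi(gg_v)\,dg_v=J_{\cP,v}(\bs)\varphi(g)
$$
for $v\notin S_0\cup S_\varphi$ and $\bs\in\sT_{-1}$. Moreover, $N(\cP)=G$
if and only if $\varphi=1$.
\end{prop}

\begin{proof}
Choose the data $\mm,\theta,\xi,y,\tau$ of Section~\ref{sect:orbit} at the
generic point of an irreducible $F$-subvariety of $\mg^*$. They specialize to
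data of the same kind on a dense open subset. By noetherian induction,
$\mg^*$ is a finite union of locally closed subvarieties on each of which the
coefficients of $\theta,\xi,y,\tau$ are regular functions of $\ell$. So the
degrees of these maps are bounded. For $\ell$ as in Lemma~\ref{lemm:small},
their coefficients have height $\ll\la_\varphi^C$.

Let $\cP=(\ell\circ\xi,y_1,\dots,y_r)$. It consists of constants exactly when
$\ell=0$, which gives the last assertion. Let $S_\varphi$ be the set of
places at which $\ell$ or one of the above coefficients is not integral.

Take $v\notin S_0\cup S_\varphi$. Then $\theta(\mo_v^r)\subset K_v$, and
$y$ and $\ell\circ\xi$ are integral on $K_v$. Hence $\Psi_{\cP,v}$ is
supported on $M(F_v)K_v$, and $\Psi_{\cP,v}(mk)=\chi_v(m)$. It is therefore a
$K_v$-fixed vector of $\pi_{\ell,v}$.

It is unique up to scalars. Indeed, suppose that a fixed vector is nonzero at
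$g$. By Lemma~\ref{lemm:support}, some $\ell'=g^{-1}m\cdot\ell$ is integral.
Then $k=\tau(\ell')\in K_v$, and $m^{-1}gk$ fixes $\ell$. So
$g\in M(F_v)K_v$.

As $H_v$ is invariant under $K_v$ on the left, the operator
$\pi_{\ell,v}(H_v^{-1})$ preserves the line of fixed vectors. Evaluating at
$1$ shows that it acts on this line by $J_{\cP,v}(\bs)$.
\end{proof}

\section{Euler products}\label{sect:euler}

We fix $V$ as in Proposition~\ref{prop:hecke}. Let $v\notin S_0$, and write
$q=q_v$, $\varpi=\varpi_v$. A point of $G(F_v)\setminus K_v$ reduces into a
unique $Y^0$, and the local equations $x_i$ have positive valuations $m_i$ at
this point. The contact $e=(Y,m)$ is fixed by $\sigma_v$. We obtain a
partition
$$
G(F_v)=K_v\sqcup\bigsqcup_{e\in\Sigma^{\sigma_v}}\Omega_e .
$$

On the residue polydisc of a point of $Y^0(k_v)$, choose coordinates
$(x_i,x')$ over an unramified extension of $\mo_v$, such that $\sigma_v$
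permutes the $x_i$ and fixes $x'$. There
$dg=\prod|x_i|^{-\kappa_i}dx\,dx'$ and $H_v=\prod|x_i|^{-s_i}$. The leading
coefficients $\varpi^{-m_i}x_i\bmod\varpi$ define a surjection
$\mathrm{lc}:\Omega_e\to T_Y(k_v)$. The function $H_v$ is constant on
$\Omega_e$, and the integral of $H_v^{-1}$ over each fiber of $\mathrm{lc}$
is $q^{-n-w(e)}$. This gives the known formula \cite{CLT02}
\begin{equation}\label{eq:denef}
I_v(\bs)=1+\sum_{e\in\Sigma^{\sigma_v}}q^{-n}\#T_Y(k_v)\,q^{-w(e)}.
\end{equation}
Put $a_v(Y)=\tr(\sigma_v\mid H^1(Y))$. The Weil conjectures and Poincar\'e
duality, applied to the smooth projective variety $Y$, give
\begin{equation}\label{eq:weil}
q^{-n}\#T_Y(k_v)=1-a_v(Y)/q+O(1/q),\qquad a_v(Y)\ll q^{1/2}.
\end{equation}

\begin{rem}\label{rem:int}
As in \eqref{eq:compare}, the sum of $H_\cL^{-s}$ over the $S$-integral points
is comparable to $\prod_{v\in S}I_v(sL)$ for real $s$. By \eqref{eq:denef},
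its abscissa of convergence is $a^\circ(L)$ as soon as $S\supset S_0$
contains a large place which splits completely in $E$.
\end{rem}

The next proposition is the central estimate.

\begin{prop}\label{prop:local}
After enlarging $S_0$, the following holds. For every phase $\cP$ in $V$
there is a set $S_\cP$ with $q_{S_\cP}\le\|\cP\|^C$ such that, for
$v\notin S_0\cup S_\cP$, $\delta>0$ and $\bs\in\sT_{-1+\delta}$,
$$
J_{\cP,v}(\bs)=1+\sum_{e\in\Sigma_{N(\cP)}^{\sigma_v}}
\Big(1-\frac{a_v(Y)}q\Big)q^{-w(e)}+O_\delta(q^{-1-\delta}).
$$
The implied constant is independent of $\cP$ and $v$.
\end{prop}

\begin{proof}
Take the sets $B$ of Lemma~\ref{lemm:newton}. For each chart and each
$b\in B$, fix a basis of the image of $V\otimes E$ under $h\mapsto h_b$.
Enlarge $S_0$ so that these bases remain independent modulo $v$, and so that
the basis of $V$ is integral, with integral Taylor expansions. Let $S_\cP$
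consist of the places at which some $h\in\cP$ is not integral, or above which
a nonzero coordinate of some $h_b$ is not a unit. Then
$q_{S_\cP}\le\|\cP\|^C$.

Let $v\notin S_0\cup S_\cP$ and $e\in\Sigma^{\sigma_v}$. Take a nonzero
$h\in\cP$ and put $k=-\ord_e(h)$. On each residue polydisc, $h$ is a series
with integral coefficients which involves only monomials $x^a$ with
$m\cdot a\ge-k$. This property does not depend on the choice of the local
equations $x_i$. Thus $\varpi^kh$ is integral on $\Omega_e$, and its
reduction is $\ini_e(h)\circ\mathrm{lc}$. The function $\ini_e(h)$ is nonzero
modulo $v$, and it lies in a fixed finite-dimensional space. So it has
$O(q^{n-1})$ zeros in $T_Y(k_v)$. Consequently
\begin{equation}\label{eq:size}
|h|_v=q^k\ \text{ on }\Omega_e,\text{ outside $O(q^{n-1})$ fibers of }
\mathrm{lc}.
\end{equation}

We have $\Psi_{\cP,v}=1$ on $K_v$, and by \eqref{eq:type} also on $\Omega_e$
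for $e\in\Sigma_{N(\cP)}$. By \eqref{eq:weil}, these sets give the main term,
with an error $O(q^{-1}|q^{-w(e)}|)$ for each $e$. We claim that for all
other $e$,
\begin{equation}\label{eq:osc}
\int_{\Omega_e}H_v^{-1}\Psi_{\cP,v}\,dg\ll|e|^{[F:\Q]}\,q^{-1}|q^{-w(e)}|.
\end{equation}
This suffices, since $\sum_e|e|^{[F:\Q]}q^{-\delta|e|}\ll_\delta q^{-\delta}$.

If $\ord_e(y_j)<0$ for some $j$, then \eqref{eq:osc} follows from
\eqref{eq:size}. Otherwise $\Psi_{\cP,v}=\psi_v\circ f$ on $\Omega_e$, and
$k=-\ord_e(f)$ satisfies $1\le k\ll|e|$. If the residue characteristic $p$
divides $k$, then $q\le k^{[F:\Q]}$, and the trivial bound gives
\eqref{eq:osc}. So assume $p\nmid k$.

Let $u\in\mo_v^\times$ act on each polydisc by $x_i\mapsto u^{-m_i}x_i$,
fixing $x'$. This action preserves $\Omega_e$ and the measure. It also
preserves the set where $|f|_v=q^k$, because $\ini_e(f)$ is homogeneous. For
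$x$ in that set, collecting terms of equal weight gives
$$
f(u\cdot x)\equiv\sum_{j=1}^kc_ju^j\pmod{\mo_v},\qquad
c_j\in F_v,\quad|c_j|_v\le q^j,\quad|c_k|_v=q^k .
$$
If $k=1$, the average of $\psi_v(f(u\cdot x))$ over $u$ is $-1/(q-1)$. If
$k\ge2$, replace $u$ by $u(1+\varpi^{k-1}t)$ with $t\in\mo_v$. This multiplies
the integrand by $\psi_v(kc_ku^k\varpi^{k-1}t)$, a nontrivial character of
$t$. So the average vanishes. Together with \eqref{eq:size}, this proves
\eqref{eq:osc}.
\end{proof}

For $N\in\cN$, consider the phase with $f=0$ whose $y_j$ form a basis of
$\mathrm{Lie}(N)^\perp\subset\mg^*$. It has $N(\cP)=N$. For almost all $v$,
the function $\Psi_{\cP,v}$ is the characteristic function of $N(F_v)K_v$, so
that $J_{\cP,v}=I_{N,v}$. After enlarging $S_0$ we thus have, on
$\sT_{-1+\delta}$,
\begin{equation}\label{eq:IN}
I_{N,v}(\bs)=1+\sum_{e\in\Sigma_N^{\sigma_v}}
\Big(1-\frac{a_v(Y)}q\Big)q^{-w(e)}+O_\delta(q^{-1-\delta}).
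\end{equation}
In particular, $I_{N,v}=1+O_\delta(q^{-\delta})$.

\begin{thm}\label{thm:decomp}
For $0<\delta<1$ and every sufficiently large finite $S$,
$$
\zZ(\bs)=\sum_{N\in\cN}h_N(\bs)\,\cE_N^S(\bs)\qquad(\bs\in\sT_0),
$$
where the $h_N$ are holomorphic on $\sT_{-1+\delta}$. They grow polynomially
when $\Re(\bs)$ stays in a compact set. Moreover, $h_G=\prod_{v\in S}I_v$.
\end{thm}

\begin{proof}
Take $S\supset S_0$ such that $|I_{N,v}-1|\le1/2$ on $\sT_{-1+\delta}$ for all
$N\in\cN$ and $v\notin S$. For $\bs\in\sT_0$, expand the smooth function
$\zZ(\bs,\cdot)$ in the basis conjugate to $\cB$, and unfold:
$$
\zZ(\bs)=\sum_{\varphi\in\cB}\overline{\varphi(1)}
\int_{G(\A)}H(\bs,g)^{-1}\varphi(g)\,dg .
$$
Fix $\varphi$, with phase $\cP$. Put $N=N(\cP)$ and
$S'=S\cup S_\varphi\cup S_\cP$. By Proposition~\ref{prop:hecke} and dominated
convergence, the integral equals $\cE_N^S\,h_\varphi$, where
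$$
h_\varphi=\prod_{v\notin S'}\frac{J_{\cP,v}}{I_{N,v}}\cdot
\prod_{v\in S'\setminus S}\frac1{I_{N,v}}\cdot
\int_{G(\A_{S'})}H^{-1}\varphi\,dg .
$$
We estimate the three factors on $\sT_{-1+\delta}$. By
Proposition~\ref{prop:local} and \eqref{eq:IN}, each term of the first product
is $1+O_\delta(q_v^{-1-\delta})$. So this product is holomorphic, and bounded
uniformly in $\varphi$. Next, $\#(S'\setminus S)\ll\log(2\la_\varphi)$. Hence
the second product is $\ll\la_\varphi^{C}$, and so is
$\prod_{v\in S'}I_v(\Re(\bs))$; here $C$ may depend on $\delta$.

In the last factor write $\varphi=\la_\varphi^{-k}\Delta^k\varphi$ and
integrate by parts. Proposition~\ref{prop:height} and \eqref{eq:weyl} give
$$
\overline{\varphi(1)}\,h_\varphi(\bs)\ll_k(1+\|\bs\|)^{2k}\la_\varphi^{C-k},
$$
with $C$ independent of $k$. For large $k$ this is summable over $\cB$. Define
$h_N$ as the sum of these terms over all $\varphi$ with $N(\cP)=N$. Only
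$\varphi=1$ contributes to $h_G$.
\end{proof}

It remains to continue the finitely many products $\cE_N^S$. Fix $N\in\cN$.
For nonzero $\mu\in\Z_{\ge0}^\cA$, consider the finite Galois set of all
$e\in\Sigma_N$ for which the linear form $w(e)$ equals $\mu\cdot w$. Let
$U_\mu$ be its permutation representation. Let $V_\mu$ be the sum of the
\'etale cohomology groups $H^1(Y)$ over this set. We work in the Grothendieck
ring of Galois representations, and we add to $S_0$ the places above the
auxiliary prime.

Let $\mathcal R$ be the subring spanned by the permutation representations of
$\mathrm{Gal}(E/F)$. Symmetric powers of permutation representations are
permutation representations. So $\Sym_t(\rho)=\sum_k\Sym^k(\rho)t^k$ extends
to a homomorphism $\mathcal R\to1+t\mathcal R[[t]]$. Solving degree by degree
in the variables $(t_\al)$, we define $\rho_\mu\in\mathcal R$ and $W_\mu$ by
\begin{equation}\label{eq:formal}
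P:=1+\sum_\mu U_\mu t^\mu=\prod_\mu\Sym_{t^\mu}(\rho_\mu),\qquad
\sum_\mu W_\mu t^\mu=P^{-1}\sum_\mu V_\mu t^\mu .
\end{equation}
Then $L(s,\rho_\mu)$ is a product of integral powers of Dedekind zeta
functions $\zeta_{F'}(s)$ with $F\subset F'\subset E$. By Mackey's formula,
$L(s,W_\mu)$ is a product of integral powers of functions $L(s,Y/F')$ with
$F\subset F'\subset E$. Every $Y$ which occurs satisfies, on $\sT_{-1}$,
\begin{equation}\label{eq:occur}
\Re(\mu\cdot w)\ge\sum_{i\in A(Y)}\Re(w_i).
\end{equation}

\begin{prop}\label{prop:factor}
For $0<\delta<1$ and every sufficiently large $S$,
$$
\cE_N^S(\bs)=u_N(\bs)\prod_{0<|\mu|\le\lceil1/\delta\rceil}
\frac{L^S(\mu\cdot w,\rho_\mu)}{L^S(1+\mu\cdot w,W_\mu)},
$$
where $u_N$ and $1/u_N$ are holomorphic and bounded on $\sT_{-1+\delta}$.
\end{prop}

\begin{proof}
Take traces of $\sigma_v$ in \eqref{eq:formal}, and put $t_\al=q^{-w_\al}$, so
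that $|t_\al|<q^{-\delta}$. The numbers $\tr(\sigma_v\mid U_\mu)$ and
$q^{-1/2}\tr(\sigma_v\mid V_\mu)$ are $O(|\mu|^n)$. So for large $q$ the series
$P$, its inverse and $\sum W_\mu t^\mu$ converge, and \eqref{eq:IN} reads
$$
I_{N,v}=\tr(\sigma_v\mid P)
\Big(1-q^{-1}\sum_\mu\tr(\sigma_v\mid W_\mu)t^\mu\Big)+O(q^{-1-\delta}).
$$
Dropping the indices with $|\mu|>\lceil1/\delta\rceil$, both in this sum and
in the product for $P$, costs $O(q^{-1-\delta})$. The trace of $\sigma_v$ on
$\Sym_{t^\mu}(\rho_\mu)$ is $L_v(\mu\cdot w,\rho_\mu)$. The eigenvalues of
$\sigma_v$ on $H^1(Y)$ have modulus $q^{1/2}$, so
$$
\prod_\mu L_v(1+\mu\cdot w,W_\mu)^{-1}
=1-q^{-1}\sum_\mu\tr(\sigma_v\mid W_\mu)t^\mu+O(q^{-1-2\delta}),
$$
where $\mu$ runs over the remaining indices. Thus the Euler factors of $u_N$
are $1+O(q^{-1-\delta})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $sL\in\sT_{-1}$ exactly when $\Re(s)>a^\circ(L)$. So (1) is the
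restriction of Theorem~\ref{thm:decomp} to the line $\C L$. Part (2) follows
from Proposition~\ref{prop:factor} on letting $\delta\to0$. Indeed, the
factors attached to admissible strata are meromorphic. By \eqref{eq:occur},
those attached to the other strata converge absolutely in the stated region.

For (3), take $\delta=2/3$. Then all factors in
Proposition~\ref{prop:factor} converge absolutely, except the
$L^S(\mu\cdot w,\rho_\mu)$ with $|\mu|=1$. Each of these is $1$ or
$\zeta^S_{F_\al}(w_\al)$, where $F_\al$ is the field of constants of $D_\al$.
So the only possible poles in $\sT_{-1/3}$ are the points $\kappa_\al/l_\al$,
and the order at $a(L)$ is at most $b(L)$. For $N=G$ all the zeta functions
occur, so $h_G\cE_G^S=\int_{G(\A)}H^{-1}dg$ has a pole of order exactly
$b(L)$. We conclude by \eqref{eq:compare}.
\end{proof}

The continuation yields an explicit formula, whose error term is essentially
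the number of integral points.

\begin{coro}
Assume that $H^1(Y)=0$ for all strata. For almost every $\sigma>a^\circ(L)$
there is a sequence $T_j\to\infty$ such that, for $B\ge1$,
$$
\sum_{\gamma\in G(F)}e^{-H_\cL(\gamma)/B}=
\lim_{j\to\infty}\sum_{\substack{\Re(\rho)>\sigma\\|\Im(\rho)|<T_j}}
\Res_{s=\rho}\big(\Gamma(s)\zZ(s,\cL)B^s\big)+O(B^\sigma).
$$
\end{coro}

\begin{proof}
Only finitely many zeta factors are needed for $\Re(s)>a^\circ(L)+\eps$. In a
fixed strip, with $t=\Im(s)$ large, one has
$$
\log|\zeta_{F'}(s)|=\sum_{|s-\rho|\le1}\log|s-\rho|+O(\log|t|).
$$
Here the sum runs over the zeros and has $O(\log|t|)$ terms (integrate
\cite[Proposition 5.7]{IK}). So $\zZ(s,\cL)\ll\exp(C\log^2|t|)$ at distance
$\gg t^{-2}$ from the zeros of the factors. By the Borel--Cantelli lemma,
almost every vertical line keeps such a distance. So do suitable lines
$t=\pm T_j$ with $T_j\in[j,j+1]$. Now move the contour in
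$\frac1{2\pi i}\int\Gamma(s)\zZ(s,\cL)B^sds$, using the exponential decay of
$\Gamma$.
\end{proof}

\section{Obstructions}\label{sect:obst}

We first show that the $L$-functions of the boundary do not cancel in the sum
over $\cN$.

\begin{prop}\label{prop:nec}
Let $D_\al$ be geometrically irreducible. Define $L$ by $l_\al=1$ and
$l_\beta=\kappa_\beta+1$ for $\beta\ne\al$. Then $\zZ(s,\cL)$ continues
meromorphically to $\Re(s)>a^\circ(L)$ if and only if $L(s,D_\al/F)$ continues
meromorphically to $\Re(s)>1$.
\end{prop}

\begin{proof}
Here $a^\circ(L)=\kappa_\al-1\ge1$ and $w_\al=s-a^\circ(L)$. For
$\beta\neq\al$ we have $\Re(w_\beta)>2$ on the half-plane. So only the
multiples of $\al$ matter in Proposition~\ref{prop:factor}. Set $t_\beta=0$
for $\beta\ne\al$ in \eqref{eq:formal}. If $(D_\al,1)\in\Sigma_N$, the two
series become $(1-t_\al)^{-1}$ and $H^1(D_\al)t_\al$. Otherwise they become
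$1$ and $0$. Hence, for each $0<\delta<1$,
$$
\zZ(s,\cL)=h(s)\frac{\zeta_F^S(w_\al)}{L^S(1+w_\al,D_\al/F)}+h'(s),
$$
with $h,h'$ holomorphic for $\Re(w_\al)>\delta$. The left side has a pole at
$w_\al=1$, so $h\not\equiv0$. Thus either function is a meromorphic
expression in the other.
\end{proof}

For the rest of this section, assume that $E=F$ and that $H^1(Y)=0$ for all
strata. On the line $\bs=sL$ put $z=s-a^\circ(L)$. Then
$$
w(e)=l(e)z+\nu(e),\qquad l(e)=\sum m_il_i,\qquad\nu(e)\in\nu_0\Z_{\ge0},
$$
where $1/\nu_0$ is the denominator of $a^\circ(L)$. For $N\in\cN$ put
$$
P_N(T)=1+\sum_{e\in\Sigma_N,\ \nu(e)=0}T^{l(e)}.
$$
This series converges for $|T|<1$. Let $1/R_N\le1$ be the radius of the
largest open disc around $0$, inside the unit disc, in which it has no zero.

\begin{thm}\label{thm:boundary}
If $R_G>R_N$ for all $N\in\cN\setminus\{G\}$, then every point of the line
$\Re(s)=a^\circ(L)$ is a limit of poles of $\zZ(s,\cL)$.
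\end{thm}

\begin{proof}
Put $R=R_G$. Since $\cN$ contains the trivial group, $R>1$. We shall find
points at which the term $N=G$ has a pole of higher order than all the other
terms.

\emph{Step 1: the exponents.} Specializing \eqref{eq:formal}, we obtain
integers $c_N(k,\nu)$ with
$$
1+\sum_{e\in\Sigma_N}T^{l(e)}U^{\nu(e)}
=\prod_{k\ge1,\ \nu\in\nu_0\Z_{\ge0}}(1-T^kU^\nu)^{-c_N(k,\nu)}.
$$
Let $\Re(z)>0$, and take $\delta$ small and $S$ large in terms of $z$. By
Proposition~\ref{prop:factor},
\begin{equation}\label{eq:order}
\ord_z\cE_N^S=\sum_{k,\nu}c_N(k,\nu)\,\ord_{kz+\nu}\zeta_F .
\end{equation}
Only the finitely many $\nu<1$ contribute.

Let $\gamma_N(k,\nu)$ be the coefficient of $T^kU^\nu$ in the logarithm of the
above series. For fixed $\nu$, the function $\sum_k\gamma_N(k,\nu)T^k$ is
holomorphic for $|T|<1/R_N$. By M\"obius inversion,
$c_N(k,\nu)-\gamma_N(k,\nu)$ is a combination of the $\gamma_N(k/j,\nu/j)$
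with $j\ge2$, with coefficients of modulus at most $1$. So for each $\eps>0$,
\begin{equation}\label{eq:cN}
c_N(k,\nu)\ll_\eps(R_N+\eps)^k .
\end{equation}
Let $\omega_i$ be the inverses of the zeros of $P_G$ on $|T|=1/R$, counted
with multiplicity. In the same way,
$$
c_G(k,0)=-\frac1k\sum_i\omega_i^k+O(R_1^k)
$$
for some $R_1<R$. In particular $c_G(k,0)\ll R^k/k$. The set $\mathcal D$ of
integers $d$ such that $\Re((\omega_i/R)^d)>1/2$ for all $i$ has bounded gaps,
by almost periodicity. For large $d\in\mathcal D$,
\begin{equation}\label{eq:cG}
c_G(d,0)\le-R^d/3d .
\end{equation}

\emph{Step 2: the point.} Fix $\tau>0$ and $0<\eta<1$. Let
$\Theta\in[\frac12,1]$ be the upper limit of $\Re(\rho)$ over the zeros of
$\zeta_F$, as $\Im(\rho)\to\infty$. Choose a zero $\rho$ of large ordinate
with $\Re(\rho)>\Theta-\nu_0/4$. Replace it by the last zero on the ray
$\R_{\ge1}\rho$, and then put $M=\Im(\rho)/\tau$.

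There are $\gg M$ integers $d\in\mathcal D\cap[M,(1+\eta)M]$. Discard those
for which $(1-j/d)\rho$ is a zero for some integer $0<j<\log M$. Such a zero
lies within $O(\log M)$ of $\rho$, so there are $O(\log^2M)$ possibilities for
it. Together with $j$ it determines $d$. Thus only $O(\log^3M)$ integers are
discarded. Choose a remaining $d$, and put $z=\rho/d$. Then
$$
0<\Re(z)<1/M,\qquad\tau/(1+\eta)\le\Im(z)\le\tau .
$$

We claim that if $kz+\nu$ is a zero and $(k,\nu)\ne(d,0)$, then
$k\le d-\log M$. For $\nu=0$ this follows from the choice of $\rho$ and $d$.
If $\nu\ge\nu_0$ and $k>(1-\nu_0/2)d$, then $kz+\nu$ has ordinate at least
$\Im(\rho)/2$ and real part greater than
$\Re(\rho)+\nu_0/2>\Theta+\nu_0/4$. For large $M$ there is no such zero. This
proves the claim.

\emph{Step 3: the orders.} No $kz+\nu$ is real, so the pole of $\zeta_F$ plays
no role. The zeros which occur in \eqref{eq:order} have multiplicity
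$O(\log M)$. For $N=G$, the terms with $\nu=0$ and $k\le d-\log M$ contribute
$O(R^{d-\log M}d^{-1}\log M)$. The terms with $\nu>0$ have
$k\le(1-\nu_0/2)d$, and we apply \eqref{eq:cN} to them. For $N\ne G$ we apply
\eqref{eq:cN} with $k\le d$ and $R_N+\eps<R$. With \eqref{eq:cG}, we obtain
$$
\ord_z\cE_G^S\le-R^d/4d,\qquad\ord_z\cE_N^S=o(R^d/d)\quad(N\ne G).
$$
All $h_N$ are holomorphic at $z$. So it suffices to show that
$h_G=\prod_{v\in S}I_v$ vanishes at $z$ to bounded order, although $S$ depends
on $z$.

The finitely many $I_v$ with $v\in S_0$ are nonzero meromorphic functions on
$\C$, so their orders are bounded on compact sets. For $v\notin S_0$, formula
\eqref{eq:denef} gives
$$
I_v=1+\sum_Yq_v^{-n}\#T_Y(k_v)\prod_{i\in A(Y)}(q_v^{w_i}-1)^{-1}.
$$
This is a nonzero rational function of $q_v^{s}$, of bounded degree and with
rational coefficients. If it vanishes at $s$, then $p^s$ is algebraic, where
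$p$ is the prime below $v$.

The six exponentials theorem \cite[Chapter II]{La} states that one of the
numbers $e^{x_iy_j}$ is transcendental whenever $(x_1,x_2)$ and
$(y_1,y_2,y_3)$ are each linearly independent over $\Q$. Apply it to $(1,s)$
and the logarithms of three primes. As $s$ is not real, $p^s$ is algebraic for
at most two primes $p$. Hence $\ord_zh_G=O(1)$, and $\zZ(s,\cL)$ has a pole at
$a^\circ(L)+z$.

Letting $M\to\infty$ and $\eta\to0$, we see that $a^\circ(L)+i\tau$ is a limit
of poles. The rest of the line follows by conjugation and closure.
\end{proof}

\section{Examples}\label{sect:ex}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Choose a basis $x_1,\dots,x_n$ of $\mg^*$ adapted to a central series. Then
$G\times G$ acts by $x_i\mapsto x_i+Q_i$, where $Q_i$ is a polynomial in the
group elements and in $x_1,\dots,x_{i-1}$.

Starting from a point, define $X_i$ as the $\PP^1$-bundle which compactifies
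the total space of $\mathcal O(k_i\partial X_{i-1})$. Here $\partial X_{i-1}$
is the boundary of $X_{i-1}$, and $x_i$ is the fiber coordinate with respect
to the canonical section. Take $k_1\le k_2\le\cdots$ positive, and so large
that $Q_i$ is always a section of this line bundle. Then the action extends to
$X_i$. So $X_n$ is a good compactification of $G$, and it is a split toric
variety. Its $n$ boundary components meet in one point, at which they have
local equations $u_i$ with
\begin{equation}\label{eq:bott}
x_i=u_i^{-1}(u_1\cdots u_{i-1})^{-k_i}.
\end{equation}
The action on the tangent space at this point is unipotent and preserves $n$
independent hyperplanes, so it is trivial. Let $X'$ be the blow-up of the
point. Its exceptional divisor $D_0\cong\PP^{n-1}$ is fixed pointwise by
$G\times G$.

\emph{Proof of (1).} Blow up three rational points of the open torus of
$D_0$, with exceptional divisors $D_{1,0},D_{2,0},D_{3,0}$. Then, for
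$j=1,\dots,k$, blow up the intersections of $D_{i,j-1}$ with the strict
transform of $D_0$, and call the exceptional divisors $D_{i,j}$. The resulting
$X$ is good, and all its strata are rational varieties over $F$.

We have $\kappa(D_{i,j})=\kappa(D_0)-(n-1)+j(\kappa(D_0)-1)$. So for large $k$
the maximum $\kappa$ of the $\kappa_\al$ is attained exactly at the three
disjoint divisors $D_{i,k}$. For $L=-K_X$ this gives
$a^\circ(L)=1-1/\kappa$ and
$$
P_G(T)=1+\frac{3T^\kappa}{1-T^\kappa}=\frac{1+2T^\kappa}{1-T^\kappa},
\qquad R_G=2^{1/\kappa}.
$$
By \eqref{eq:bott}, the $x_i$ have poles of distinct positive orders along
$D_0$, and they have no other zeros or poles near the three points. So every
nonzero linear form in the $x_i$ is, near these points, a unit times a
negative power of the equation of $D_0$. It therefore has a pole along each
$D_{i,k}$. Thus $N_e=G$ whenever $\nu(e)=0$, and $P_N=1$ for $N\ne G$.
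Theorem~\ref{thm:boundary} applies.

\emph{Proof of (2).} Since $\dim Y\le n-2$, the variety $Y$ is birational to a
subvariety of $D_0$, which is automatically invariant. Blow it up in $X'$, and
resolve equivariantly to obtain a good $X$. One boundary component is
birational over $F$ to the product of $Y$ and a projective space, so it has
the same Albanese variety as $Y$. Now apply Proposition~\ref{prop:nec}.
\qed

\subsection{The Heisenberg group}

Let $F=\Q$, and let $x,y,z$ be the matrix entries on the Heisenberg group,
with $z$ in the corner. Consider the map
$$
(1:x^5:y^5:z^5:x^4y^4):G\to\PP^4 .
$$
We label a toric valuation by the vector $m$ of pole orders of $x,y,z$. Along
it, the map has a pole of order
$$
h(m)=\max(0,\,5m_1,\,5m_2,\,5m_3,\,4m_1+4m_2).
$$

In $\PP^3\supset G$, blow up the point $x=y=0$ at infinity, and then the
strict transforms of the lines $x=0$ and $y=0$ at infinity. These centers are
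invariant. The boundary now has the rays $(1,1,1)$, $(0,0,1)$, $(0,1,1)$ and
$(1,0,1)$, and its cones fill
$$
\mathcal C=\{0\le m_1,m_2\le m_3\}.
$$
Up to exchanging $m_1$ and $m_2$, the other maximal cones, with the values of
$h$ on them, are:
$$
\begin{array}{l|l}
m_1,m_2,m_3\le0 & 0\\
m_1,m_2\le0\le m_3 & 5m_3\\
m_1\le0\le m_2\le m_3 & 5m_3\\
m_1\le0\le m_2,\ m_3\le m_2 & 5m_2\\
0\le m_1\le m_2,\ m_3\le m_2 & \max(5m_2,\,4m_1+4m_2)
\end{array}
$$
On each of them, $h$ is constant in the directions of the non-boundary rays.
So the base ideal is locally generated by monomials in the equations of the
boundary, and it is principalized by blowing up strata. We obtain a good split
toric $X$ on which the map is a morphism. Let $\cL$ be the pullback of
$\mathcal O(1)$, with the Euclidean norm at infinity.

The contacts are the nonzero lattice points $m\in\mathcal C$, and
$$
w(m)=s\,h(m)-(m_1+m_2+m_3),\qquad h(m)=\max(5m_3,\,4m_1+4m_2).
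$$
We have $m_1+m_2+m_3\le(\frac14+\frac15)h(m)$, with equality exactly when
$5m_3=4m_1+4m_2$. So $a^\circ(L)=9/20$. Either $h(m)=5$ or $h(m)\ge8$, and
$\frac9{20}+\frac18<\frac35$. It follows that $(m_1+m_2+m_3+1)/h(m)$ is
largest at $(0,1,1)$ and $(1,0,1)$. So $a(L)=3/5$ and $b(L)=2$.

The contacts with $\nu=0$ are given by $m_3=4j$, $m_1+m_2=5j$ and
$j\le m_1\le4j$, for $j\ge1$. Therefore
$$
P_G(T)=\sum_{j\ge0}(3j+1)T^{20j}=\frac{1+2T^{20}}{(1-T^{20})^2}.
$$
These contacts have all $m_i>0$, so every nonconstant polynomial has a pole
along them. Hence $P_N=1$ for $N\ne G$. By Theorems~\ref{thm:main} and
\ref{thm:boundary}, the function $\zZ(s,\cL)$ is meromorphic for
$\Re(s)>9/20$, and the line $\Re(s)=9/20$ is its natural boundary.

\end{document}
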